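# The variance of needlet polyspectra by Parseval and Fatou

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cammarota and Marinucci computed the high-frequency variance of the needlet polyspectra of a Gaussian field on the sphere. Their proof treats $q=2$, $q=3$, $q=4$ and $q\ge5$ separately, using asymptotics of Wigner $3j$ symbols and Hilb's formula. We give one short proof for all $q\ge2$. The rescaled correlation converges pointwise, its $L^2$ norm converges by orthogonality, and Fatou's lemma then handles every power. No decay estimate for the correlation and no smoothness of the window are needed. We also show that all the limiting constants are positive, and we give short proofs of the two accompanying central limit theorems, with one rate corrected and the other improved.

## 1. Statement and background

Let $f=\sum_{\ell\ge1}f_\ell$ be a centred isotropic Gaussian field on $S^2$ with power spectrum $(C_\ell)$. The $f_\ell$ are independent, and
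$$\mathbb E f_\ell(\omega)f_\ell(\omega')=\frac{2\ell+1}{4\pi}\,C_\ell\,P_\ell(\langle \omega,\omega'\rangle),$$
where $P_\ell$ is the Legendre polynomial. Put $L=2^j$. The needlet field, its normalization and its polyspectra are
$$\beta_j=\sum_\ell b(\ell/L)f_\ell,\qquad X=\frac{\beta_j}{\sqrt{\mathbb E\beta_j^2}},\qquad \nu_{j;q}=\int_{S^2}H_q(X(\omega))\,d\omega .$$
Here $H_q$ is the monic Hermite polynomial and $d\omega$ is surface measure. We assume the following.

* **(H1)** The window $b$ is bounded, is continuous almost everywhere, vanishes outside $[\frac12,2]$, and has $\int b^2>0$.
* **(H2)** For some real $\alpha$, we have $\ell^\alpha C_\ell\to G\in(0,\infty)$.

Throughout, $j$ is large, so that $\mathbb E\beta_j^2>0$. Define a probability density $w$ on $[\frac12,2]$ and its Bessel transform $\rho$ by
$$w(x)=\frac{b^2(x)x^{1-\alpha}}{\int_{1/2}^2b^2(y)y^{1-\alpha}\,dy},\qquad \rho(t)=\int w(x)J_0(xt)\,dx .$$
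If $x_1,x_2,x_3$ are the sides of a nondegenerate triangle, put
$$K(x_1,x_2,x_3)=\big[(x_1+x_2+x_3)(-x_1+x_2+x_3)(x_1-x_2+x_3)(x_1+x_2-x_3)\big]^{-1/2},$$
and otherwise put $K=0$. Write $dW_q=\prod_{k=1}^q w(x_k)\,dx_k$.

**Theorem A.** *Assume (H1) and (H2). For every $q\ge2$,*
$$\lim_{j\to\infty}2^{2j}\operatorname{Var}\nu_{j;q}=q!\,c_q,\qquad c_q=8\pi^2\int_0^\infty\rho(t)^q\,t\,dt\in(0,\infty).$$
*Explicitly,*
$$c_2=8\pi^2\int \frac{w(x)^2}{x}\,dx,\qquad c_3=16\pi\int K(x_1,x_2,x_3)\,dW_3,$$
$$c_4=32\int\!\!\int_0^4 y\,K(x_1,x_2,y)K(x_3,x_4,y)\,dy\,dW_4,$$
$$c_q=8\pi^2\int\!\!\int_0^\infty\prod_{k=1}^qJ_0(x_kt)\,t\,dt\,dW_q\qquad(q\ge5).$$

### Previous work

The limit, with these four formulas, is the main theorem of Cammarota and Marinucci [CM, Theorem 1]. All our references to [CM] are to the arXiv version of July 2013. There the theorem is proved for a $C^\infty$ window satisfying a partition of unity, and for $C_\ell=\ell^{-\alpha}G(\ell)$, where $\alpha>2$ and $G(\ell)$ is a ratio of positive polynomials of equal degree. These assumptions imply (H1) and (H2); see also the remark at the end of Section 2. Positivity of $c_q$ is assumed in [CM] where it is needed.

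The proof in [CM] follows the approach of Marinucci and Wigman [MW] for a single eigenfunction. It expands the $q$-th power of the correlation and analyses each integral $\int P_{\ell_1}\cdots P_{\ell_q}$. For $q\ge5$ it uses Hilb's formula with its error terms. For $q=3,4$ it uses Wigner symbols and Stirling's formula.

The closest later treatments that I know also use Hilb's formula. Shevchenko and Todino [ST] extend the analysis to functionals involving the gradient. Grotto, Maini and Todino [GMT] treat single eigenfunctions and prove positivity of the constants in that setting.

One could instead dominate the correlation by the needlet localization inequality [NPW, BKMP]. This moves the work into that inequality, which requires smoothness of the window and of the spectrum.

### What is new

We do not expand the power of the correlation, and we do not estimate its tail. The case $q=2$ is an exact computation, and it controls every other $q$ because correlations lie in $[-1,1]$.

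The proof uses Plancherel's theorem, the basic convergence theorems of integration, and the following textbook facts [Sz]:

* the orthogonality of the $P_\ell$, their Taylor expansion at $1$, and $|P_\ell|\le1$ on $[-1,1]$;
* the power series of $J_0$, and $J_0(s)=\frac1{2\pi}\int_0^{2\pi}e^{is\cos\theta}d\theta$;
* the bound $J_0(s)=O(s^{-1/2})$, needed only to reorder the integrals in the formula for $q\ge5$.

The individual devices are classical. Step 2 below reproves the Mehler–Heine limit. Step 4 is the usual proof of the generalized dominated convergence theorem (Pratt's lemma). Reading Bessel integrals as densities of planar random walks goes back to Kluyver, and was applied to polyspectra in [GMT].

The same proof gives positivity and allows nonsmooth windows, including sharp cutoffs. Section 3 treats the other two theorems of [CM] and is not needed for Theorem A.

## 2. Proof of Theorem A

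The correlation of $X$ is $r(\langle\omega,\omega'\rangle)$, where
$$r=\sum_\ell p_\ell P_\ell,\qquad p_\ell=\frac{(2\ell+1)\,b^2(\ell/L)\,C_\ell}{\sum_k(2k+1)\,b^2(k/L)\,C_k}.$$
Put $\rho_L(t)=r\big(1-\frac{t^2}{2L^2}\big)$ for $0\le t\le 2L$, and $\rho_L(t)=0$ for $t>2L$. Then $|\rho_L|\le1$.

For jointly Gaussian standard variables, $\mathbb E H_q(Z)H_q(Z')=q!\,(\mathbb EZZ')^q$. The substitution $s=1-t^2/(2L^2)$ therefore gives the exact formula
$$L^2\operatorname{Var}\nu_{j;q}=8\pi^2q!\,L^2\int_{-1}^1r(s)^q\,ds=8\pi^2q!\int_0^\infty\rho_L(t)^q\,t\,dt. \tag{1}$$

Let $w_L(x)=Lp_{\lfloor Lx\rfloor}$, a probability density supported in $[\frac12,3]$. It is the normalization of the function
$$x\longmapsto \frac{2\ell+1}{2L}\,b^2\Big(\frac\ell L\Big)\Big(\frac \ell L\Big)^{-\alpha}\,\frac{\ell^\alpha C_\ell}{G},\qquad \ell=\lfloor Lx\rfloor .$$
By (H1) and (H2), this function is uniformly bounded and tends to $b^2(x)x^{1-\alpha}$ almost everywhere. Hence
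$$w_L\to w\quad\text{boundedly and almost everywhere.} \tag{2}$$

**Step 1: Plancherel in the plane.** Let $V_1,V_2,\dots$ be independent rotation-invariant random vectors in $\mathbb R^2$ whose lengths have density $w$. Each has the bounded density $g(v)=w(|v|)/(2\pi|v|)$ and the characteristic function $\eta\mapsto\rho(|\eta|)$.

Let $w_m$ be the density of $|V_1+\dots+V_m|$, so that $w_1=w$ and $g^{*m}(v)=w_m(|v|)/(2\pi|v|)$. The function $g^{*m}$ is bounded and integrable, so it lies in $L^2$. Plancherel's theorem in polar coordinates gives, for $m,n\ge1$,
$$\int_0^\infty\rho^{m+n}\,t\,dt=2\pi\int_{\mathbb R^2}g^{*m}g^{*n}=\int_0^\infty w_m(y)\,w_n(y)\,\frac{dy}{y}. \tag{3}$$
All three integrals converge absolutely.

**Step 2: pointwise convergence.** Fix $x>0$ and $t\ge0$, and let $\ell=\lfloor Lx\rfloor$. The Taylor expansion of $P_\ell$ at $1$ reads
$$P_\ell\Big(1-\frac{t^2}{2L^2}\Big)=\sum_{k\ge0}\frac{(-1)^k(t/2)^{2k}}{(k!)^2}\prod_{i=0}^{k-1}\frac{\ell(\ell+1)-i(i+1)}{L^2}.$$
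The product vanishes for $k>\ell$, always lies in $[0,(x+1)^{2k}]$, and tends to $x^{2k}$ for fixed $k$. By dominated convergence, the sum tends to $J_0(xt)$. Using (2) and $|P_\ell|\le1$, we get
$$\rho_L(t)=\int w_L(x)\,P_{\lfloor Lx\rfloor}\Big(1-\frac{t^2}{2L^2}\Big)dx\longrightarrow\rho(t),$$
where the equality holds once $2L\ge t$.

**Step 3: the case $q=2$.** Legendre orthogonality, then (2), then (3) with $m=n=1$, give
$$\int_0^\infty\rho_L^2\,t\,dt=L^2\sum_\ell\frac{p_\ell^2}{\ell+\frac12}=\int \frac{L\,w_L(x)^2}{\lfloor Lx\rfloor+\frac12}\,dx\longrightarrow\int\frac{w(x)^2}{x}\,dx=\int_0^\infty\rho^2\,t\,dt .$$

**Step 4: all $q\ge2$.** Since $|\rho_L|\le1$, both functions $\rho_L^2\pm\rho_L^q$ are nonnegative. Fatou's lemma and Steps 2 and 3 give
$$\int_0^\infty(\rho^2\pm\rho^q)\,t\,dt\le\int_0^\infty\rho^2\,t\,dt+\liminf_{L\to\infty}\Big(\pm\int_0^\infty\rho_L^q\,t\,dt\Big).$$
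Cancel the finite term $\int\rho^2\,t\,dt$. The two signs together show that $\int\rho_L^q\,t\,dt\to\int\rho^q\,t\,dt$. By (1), this is the asserted limit.

**Step 5: the explicit constants.** Condition on $|V_1|=x_1$ and $|V_2|=x_2$, and put $y=|V_1+V_2|$. Then $y^2=x_1^2+x_2^2-2x_1x_2\cos\theta$, with $\theta$ uniform on $(0,\pi)$. By Heron's formula,
$$y\,dy=x_1x_2\sin\theta\,d\theta=\frac{d\theta}{2K(x_1,x_2,y)}.$$
Therefore
$$w_2(y)=\frac{2y}{\pi}\int K(x_1,x_2,y)\,dW_2 ,$$
which vanishes for $y\ge4$. Taking $(m,n)=(1,1),(2,1),(2,2)$ in (3) gives the formulas for $c_2,c_3,c_4$. The prefactors are $8\pi^2$, $8\pi^2\cdot\frac2\pi=16\pi$ and $8\pi^2\cdot\frac4{\pi^2}=32$.

For $q\ge5$, insert the definition of $\rho$ in $\int\rho^q\,t\,dt$. Fubini's theorem applies because $t\prod_k|J_0(x_kt)|\le C(1+t)^{1-q/2}$ for $x_k\in[\frac12,2]$. This gives the last formula.

**Step 6: positivity.** Choose a continuity point $a$ of $w$ with $w(a)>0$. Then $g$ is bounded below by a positive constant near the circle $|v|=a$. By (3) with $(m,n)=(q-1,1)$,
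$$c_q=16\pi^3\int g(v_1)\cdots g(v_{q-1})\,g(v_1+\dots+v_{q-1})\,dv_1\cdots dv_{q-1}.$$
The points $v_k=ae^{2\pi ik/q}$, $1\le k\le q-1$, lie on that circle, and so does their sum $-a$. The nonnegative integrand is thus positive on an open set, so $c_q>0$. ∎

**Remark on the hypotheses.** Condition 1 of [CM] allows $C_\ell=\ell^{-\alpha}g_j(\ell/2^j)$ with $g_j$ uniformly smooth and bounded above and below. The variance computation there also uses the limit $G$ of (H2), and Condition 1 alone would not suffice.

To see this, take $C_\ell=\ell^{-\alpha}h(\ell)$ with $h(x)=1+\frac12\cos(2\pi k\log_2x)$ and $k$ a positive integer. Since $h(\ell)=h(\ell/2^j)$, Condition 1 holds, and the true limit is given by Theorem A with window $b\sqrt h$. By the Riemann–Lebesgue lemma, the resulting constant for $q=2$ tends to $\frac98c_2$ as $k\to\infty$. So it differs from $c_2$ for large $k$.

## 3. The central limit theorems

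Let $N$ be standard normal, and write $\widehat F=(F-\mathbb EF)/\sqrt{\operatorname{Var}F}$. Let $d_{TV}$ and $d_W$ be the total variation and Wasserstein distances. Let $\Phi_j(z)$ be the area of $\{\omega:X(\omega)\le z\}$.

In this section we can weaken (H2) to the following, which is also implied by Condition 1 of [CM].

* **(H2′)** $0<\liminf\ell^\alpha C_\ell\le\limsup\ell^\alpha C_\ell<\infty$.

**Theorem B.** *Assume (H1) and (H2′), and fix $q\ge2$ and $z\in\mathbb R$. As $j\to\infty$:*

1. *if $q$ is odd, then $d_{TV}(\widehat\nu_{j;q},N)=O(2^{-2j})$;*
2. *if $q$ is even, then $d_{TV}(\widehat\nu_{j;q},N)\asymp2^{-j}$;*
3. *$d_W(\widehat{\Phi}_j(z),N)=O(2^{-j/7})$.*

Theorem 2 of [CM] states the rate $O(2^{-2j})$ for every $q$, but the argument given there yields $O(2^{-j})$. Parts 1 and 2 show that the stated rate is true for odd $q$ and false for even $q$. Part 3 improves the rate $O(j^{-1/4})$ of [CM, Theorem 3]. We do not claim that the exponent $1/7$ is optimal.

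### Standard tools

We use four general facts about functions of a standard Gaussian vector $\xi\in\mathbb R^n$.

**(G1)** If $Q(\xi)$ is a polynomial of degree at most $d$, then $\operatorname{Var}Q\le\mathbb E|\nabla Q|^2$ and $\mathbb EQ^4\le9^d(\mathbb EQ^2)^2$. These are the Gaussian Poincaré inequality and hypercontractivity.

**(G2)** [NP1, Lemma 5.2.4 and Theorem 5.2.6]. Let $F$ lie in the $q$-th Wiener chaos with variance $\sigma^2>0$, and put $T=|\nabla F|^2/q$. Then
$$d_{TV}(\widehat F,N)\le2\sigma^{-2}\sqrt{\operatorname{Var}T},\qquad 0\le\mathbb E\widehat F^4-3\le3q\,\sigma^{-4}\operatorname{Var}T .$$

**(G3)** [NP2, Theorem 1.2]. If unit-variance variables $F_j$ in a Wiener chaos of fixed order $q\ge2$ converge in law to $N$, then
$$d_{TV}(F_j,N)\asymp\max\{|\mathbb EF_j^3|,\ \mathbb EF_j^4-3\}.$$

**(G4)** The second-order Poincaré inequality [Ch, NPR] has the following special case. If $F$ is smooth with bounded first and second derivatives and has variance $\sigma^2>0$, then, with an absolute constant $C$,
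$$d_W(\widehat F,N)\le C\sigma^{-2}\sup|\nabla F|\;\sup\|\nabla^2F\|_{\rm op}.$$

Below, $c$ and $C$ are positive constants independent of $j$ and of the smoothing parameter $\varepsilon$.

### Two observations

First, under (H2′),
$$\operatorname{Var}\nu_{j;q}\asymp L^{-2}\qquad(q\ge2). \tag{4}$$
Indeed, $\operatorname{Var}\nu_{j;q}=q!\iint r(\langle\omega,\omega'\rangle)^q\,d\omega\,d\omega'$ is a homogeneous polynomial in the $p_\ell$. Its coefficients are nonnegative, because products of the covariance kernels $P_\ell(\langle\omega,\omega'\rangle)$ are covariance kernels. The $p_\ell$ are within constant factors of the weights for the spectrum $C_\ell=\ell^{-\alpha}$, and Theorem A applies to that spectrum.

Second, in a real orthonormal basis of spherical harmonics,
$$X=A\xi:=\sum_{L/2\le\ell\le2L}\ \sum_{|m|\le\ell}\Big(\frac{4\pi p_\ell}{2\ell+1}\Big)^{1/2}\xi_{\ell m}Y_{\ell m},$$
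where $\xi$ is a standard Gaussian vector. Since $p_\ell\le C/L$, the operator $A:\mathbb R^n\to L^2(S^2)$ satisfies
$$\|A\|\le C/L. \tag{5}$$
Write $F_\varphi=\int_{S^2}\varphi(X)\,d\omega$. For smooth $\varphi$, differentiation in $\xi$ gives
$$\nabla F_\varphi=A^*\varphi'(X),\qquad\nabla^2F_\varphi=A^*\varphi''(X)A, \tag{6}$$
where $\varphi''(X)$ acts by multiplication. The bound (5) takes the place of the localization inequality.

### Proof of parts 1 and 2

Let $F=\nu_{j;q}$, which lies in the $q$-th chaos, and let $T=|\nabla F|^2/q$. Put $U=AA^*H_q'(X)$, that is,
$$U(\omega)=\int_{S^2} r(\langle\omega,\omega'\rangle)\,H_q'(X(\omega'))\,d\omega'.$$
By isotropy, the law of $U(\omega)$ does not depend on $\omega$. Hence
$$\mathbb EU(\omega)^2=\frac1{4\pi}\mathbb E\|U\|_{L^2(S^2)}^2\le\|A\|^4\,\mathbb EH_q'(N)^2\le CL^{-4}.$$
As $U(\omega)$ is a polynomial in $\xi$ of degree at most $q-1$, (G1) gives $(\mathbb EU(\omega)^4)^{1/2}\le CL^{-4}$.

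By (6), $\nabla T=\frac2qA^*[H_q''(X)U]$. The Poincaré and Cauchy–Schwarz inequalities yield
$$\operatorname{Var}T\le\frac4{q^2}\|A\|^2\int_{S^2}\mathbb E\big[H_q''(X)^2U^2\big]\,d\omega\le CL^{-6}.$$
By (G2) and (4),
$$d_{TV}(\widehat F,N)\le CL^{-1},\qquad \mathbb E\widehat F^4-3\le CL^{-2}.$$
In particular, (G3) applies. If $q$ is odd, the symmetry $\xi\mapsto-\xi$ gives $\mathbb E\widehat F^3=0$, and part 1 follows.

Now let $q=2m$, and let $M$ be the integral operator on $L^2(S^2)$ with kernel $r(\langle\omega,\omega'\rangle)^m$. This is a covariance kernel, so $M$ is positive semidefinite. Since $r^m$ has degree at most $qL$, the rank of $M$ is at most $(qL+1)^2$. Wick's formula gives
$$\mathbb EF^2=q!\operatorname{tr}M^2,\qquad\mathbb EF^3=(q!/m!)^3\operatorname{tr}M^3 .$$
For the second identity, note that every contributing pairing has exactly $m$ edges between each two of the three factors, and there are $(q!/m!)^3$ such pairings.

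Hölder's inequality for the eigenvalues gives $(\operatorname{tr}M^2)^{3/2}\le(qL+1)\operatorname{tr}M^3$. Thus $\mathbb E\widehat F^3\ge c/L$, and (G3) gives the lower bound in part 2. ∎

### Proof of part 3

Let $\varphi=\sum_qa_qH_q$ be square integrable for the Gaussian measure. We have $\nu_{j;1}=0$, because $X$ has no constant harmonic. Orthogonality of the chaoses and $|r|\le1$ give
$$\operatorname{Var}F_\varphi=\sum_{q\ge2}a_q^2\operatorname{Var}\nu_{j;q}\le\frac{\operatorname{Var}\nu_{j;2}}2\sum_{q\ge2}q!\,a_q^2\le CL^{-2}\,\mathbb E\varphi(N)^2, \tag{7}$$
with $C$ independent of $\varphi$.

Take $\varphi=\mathbf 1_{(-\infty,z]}$, so that $F_\varphi=\Phi_j(z)$. If $\gamma$ is the standard normal density, then
$$a_2=-\tfrac12z\gamma(z),\qquad a_3=-\tfrac16(z^2-1)\gamma(z).$$
These do not both vanish. So (4) and the equality in (7) give $\operatorname{Var}F_\varphi\ge cL^{-2}$.

Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\psi(u)=\chi((u-z)/\varepsilon)$. Then $\mathbb E(\varphi-\psi)(N)^2\le\varepsilon$, so (7) gives
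$$\operatorname{Var}(F_\varphi-F_\psi)\le C\varepsilon L^{-2}.$$
In particular $\operatorname{Var}F_\psi\ge cL^{-2}$ for small $\varepsilon$.

Nonzero vectors in a normed space satisfy $\big\|\frac u{\|u\|}-\frac v{\|v\|}\big\|\le\frac{2\|u-v\|}{\|u\|}$. Applying this to the centred variables in $L^2(\mathbb P)$ gives
$$d_W(\widehat F_\varphi,\widehat F_\psi)\le\|\widehat F_\varphi-\widehat F_\psi\|_{L^2(\mathbb P)}\le C\varepsilon^{1/2}.$$
By (5) and (6), $|\nabla F_\psi|\le C(L\varepsilon)^{-1}$ and $\|\nabla^2F_\psi\|_{\rm op}\le C(L\varepsilon)^{-2}$. Hence (G4) and the triangle inequality give
$$d_W(\widehat F_\varphi,N)\le C\big(\varepsilon^{1/2}+L^{-1}\varepsilon^{-3}\big).$$
Choosing $\varepsilon=L^{-2/7}$ completes the proof. ∎
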